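\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{state}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gothg}{\mathfrak{g}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\vph}{\varphi}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\theenumi}{\roman{enumi}}

\title[2D Toda chains with arbitrary matrices]%
{Symmetries and integrals of 2D Toda chains beyond the finite and affine root systems}
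\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the 2D~Toda chain $u_{xy}=\exp(Ku)$ with an arbitrary irreducible matrix~$K$, taken modulo $\ker K$ if $K$ is degenerate, we prove that non-conformal symmetries exist only if $K$ is a Cartan matrix of finite or affine type, up to a normalization of its columns. For every other~$K$ we find all the integrals, all the higher symmetries, and all the commutation relations. The integrals then have at most one generator. It is the energy-momentum tensor or, for one series of non-symmetrizable matrices that deforms the root system~$\mathsf{D}_n$, a Pfaffian of order~$n$. In particular, the chains of indefinite Kac--Moody algebras have no integrals besides the functions of~$x$ and of the jets of the energy-momentum tensor.
\end{abstract}
\maketitle

\subsection*{Introduction}
In the paper~\cite{KL}, Kiselev and van de Leur considered the 2D~Toda chains
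\begin{equation}\label{IToda}
u^i_{xy}=\exp\Bigl(\sum_{j=1}^m K_{ij}u^j\Bigr),\qquad 1\leq i\leq m,
\end{equation}
for the Cartan matrices $\mathsf{A}_2$, $\mathsf{B}_2$, and~$\mathsf{G}_2$. From the integrals $w\in\ker D_y$ they obtained the operators~$\square$ that produce symmetries, the brackets on the domains of these operators, and the KdV-type hierarchies. The general theorem on the commutation relations~\cite{KL2} assumes that there are as many integrals as unknowns. The Kac--Moody case is left aside in~\cite{KL}.

Here we let $K$ be any irreducible real or complex matrix. It need not be integer, symmetrizable, or invertible, and its diagonal may contain zeros. We make no assumption on the number of integrals, and we neither bound the order of integrals and symmetries nor require them to be polynomial. The outcome is as follows.
\begin{itemize}
\item If $K$ is neither of finite nor of affine type, then every symmetry is conformal: only the first column of the operator~$\square$ can survive. Hence a single non-conformal symmetry forces $K$ to be a finite or affine Cartan matrix.
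\item If $K$ is symmetrizable and not of finite type, then the energy-momentum tensor~$T$, when it exists, generates all the integrals. Hence a single further integral forces $K$ to be of finite type.
\item If $K$ is not symmetrizable, then the only integrals are the functions of~$x$, except for one series of matrices. Each chain in that series has exactly one generating integral, whose order is the number of fields.
\end{itemize}

Let us recall what was known. Shabat and Yamilov~\cite{SY} proved that \eqref{IToda} has a \emph{complete} set of integrals exactly for the Cartan matrices of semi-simple Lie algebras; see also~\cite{LSS}. The affine chains have the higher symmetries of~\cite{DS,Wilson}. The scalar equations $u_{xy}=\Phi(u)$ with higher symmetries were classified by Zhiber and Shabat~\cite{ZS}, and symmetries of multi-component systems were studied by Meshkov~\cite{Meshkov}. For invertible symmetrizable~$K$, the integral~$T$, the symmetries built from it, and their link with the KdV equation are discussed in~\cite{HO,Kiselev}. To our knowledge, these works do not determine for which matrices there is nothing else.

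The non-existence results that we know concern low orders or rely on singularity tests. Hohler and Olaussen~\cite{HO} classified the Lagrangian exponential systems with a conservation law of spin~$3$, and Litvinov and Spodyneiko~\cite{LS} treated the quantum problem for that spin. Gebert, Inami, and Mizoguchi~\cite{GIM} applied the Painlev\'e test to the hyperbolic Kac--Moody chains and ruled out new currents of spin $3$ and~$4$; see also~\cite{FW}. Their test suggested that $T$ is the only generating current, and they conjectured that all these chains are non-integrable. Corollary~\ref{CorKM} below confirms this at all orders, in the sense of local currents and local symmetries, and for all indefinite root systems.

In section~\ref{SecBasic} we state the theorems. The proofs then follow the scheme
\[
\vph\text{ or }w\ \longmapsto\ (f_1,\ldots,f_m)\ \longmapsto\ f_i\parallel f_j\text{ for one pair}\ \longmapsto\ \text{all the }f_i.
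\]
The first arrow is constructed in section~\ref{SecChar}. The second, which uses only a small submatrix of~$K$, occupies sections \ref{SecNonKM} and~\ref{SecKM}. The third is carried out for symmetries in section~\ref{SecSym} and for integrals in section~\ref{SecInt}.

\begin{rem}
Three tools are borrowed. Iterating one characteristic vector field to force the integrality of~$K$ goes back to~\cite{SY}. The matrix in section~\ref{SecHyp} is the one that governs the Kowalevski exponents~\cite{AvM,GIM}, and we handle it by the principal $\mathfrak{sl}_2$ calculation of~\cite{Kostant}. The recursion in section~\ref{SecAff} is of the Drinfel'd--Sokolov kind~\cite{DS}.
\end{rem}

\section{Basic concept}\label{SecBasic}
The two-component chains show what is to be proved.

\begin{example}
Let $kl\neq0,4$ and consider $u_{xy}=\exp(2u-kv)$, $v_{xy}=\exp(-lu+2v)$. This chain has the integral
\[
T=lu_x^2-klu_xv_x+kv_x^2-lu_{xx}-kv_{xx},
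\]
and the operator
\[
\square=\binom{u_x}{v_x}+\frac1{4-kl}\binom{2+k}{2+l}D_x
\]
takes any integral to a symmetry. For $(k,l)=(1,1)$, $(2,1)$, $(1,3)$, this is the first column of the matrix operators in~\cite{KL}. We claim that a second integral and a second column exist only for these three pairs, up to $k\leftrightarrow l$.
\end{example}

Functions are smooth over $\Bbbk=\mathbb{R}$ or holomorphic over $\Bbbk=\mathbb{C}$, and each depends on finitely many jet coordinates. All statements are local; we work on a coordinate box.

\begin{define}
Let $I=\{1,\ldots,m\}$, $m\geq2$. Let $K=(K_{ij})_{i,j\in I}$ have pairwise distinct rows and be \emph{irreducible}: there is no proper nonempty $S\subset I$ with $K_{sl}=0$ for all $s\in S$, $l\notin S$. Put $V=\Bbbk^m/\ker K$, denote by $h_j\in V$ the images of the basis vectors, and put $\alpha_i(u)=\sum_jK_{ij}u^j$. The \emph{Toda chain} of~$K$ is
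\begin{equation}\label{EToda}
\cE=\Bigl\{u_{xy}=\Phi(u)=\sum\nolimits_{i\in I}e^{\alpha_i(u)}h_i\Bigr\},\qquad u\in V.
\end{equation}
Its \emph{integrals} are the functions on~$\cE$ annihilated by~$D_y$. Its \emph{symmetries} are the $V$-valued functions~$\vph$ on~$\cE$ such that $D_xD_y\vph=\Phi'(u)\vph$.
\end{define}

Thus $K_{ij}=\alpha_i(h_j)$, the $h_j$ are nonzero and span~$V$, and the $\alpha_i$ are nonzero, distinct, and span~$V^*$. For invertible~$K$, system~\eqref{EToda} is~\eqref{IToda}.

A \emph{rescaling} $h_j\mapsto\lambda_jh_j$, $\lambda_j\neq0$, changes only the coupling constants and multiplies the columns of~$K$ by the~$\lambda_j$. We say that $K$ is of \emph{Kac--Moody type} if a rescaling makes it a generalized Cartan matrix. Such a~$K$ is of \emph{finite}, \emph{affine}, or \emph{indefinite} type~\cite[Theorem~4.3]{Kac}.

\begin{define}
A symmetry is \emph{conformal} if it equals $\phi u_x+\bar\phi u_y+\chi$, where $\phi\in\ker D_y$, $\bar\phi\in\ker D_x$, and $\alpha_i(\chi)=D_x\phi+D_y\bar\phi$ for all~$i$.
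\end{define}

Let $\rho\in V$ be the vector with $\alpha_i(\rho)=1$ for all~$i$, if there is one. It always exists for invertible~$K$. We then set
\[
\square=u_x+\rho D_x,\qquad \bar\square=u_y+\rho D_y.
\]
The matrix $K$ is \emph{symmetrizable} if $d_iK_{ij}=d_jK_{ji}$ for some $d_i\neq0$. In that case $\langle h_i,\cdot\rangle=d_i\alpha_i$ defines a nondegenerate symmetric form on~$V$. If also $\rho$ exists, we set
\[
T=\tfrac12\langle u_x,u_x\rangle-\langle\rho,u_{xx}\rangle.
\]

\begin{example}[The Pfaffian chains]\label{ExPf}
Let $V$ have a basis $\epsilon_0,\ldots,\epsilon_{n-1}$, $n\geq3$, with the dual basis $\xi_0,\ldots,\xi_{n-1}$. Take at least two distinct numbers $c_s$, $s\in S$. Index the exponents by $S\sqcup\{1,\ldots,n-2\}$ and put
\begin{equation}\label{EPf}
\alpha_s=\xi_1+c_s\xi_0,\quad h_s=\epsilon_0+c_s\epsilon_1;\qquad
\alpha_k=\xi_{k+1}-\xi_k,\quad h_k=\epsilon_{k+1}-\epsilon_k.
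\end{equation}
We call this chain, and any rescaling of it, \emph{Pfaffian}. Here $\rho=\sum_kk\epsilon_k$. Define
\[
R_0=\xi_0(u_x),\qquad R_k=\bigl(D_x-\xi_k(u_x)\bigr)R_{k-1},\qquad P=R_{n-1}.
\]
We shall see that $P$ is an integral. For $\{c_s\}=\{c,-c\}$, the root system is~$\mathsf{D}_n$ and $P$ is its well-known Pfaffian integral~\cite{LF}.

In all other cases $K$ is neither symmetrizable nor of Kac--Moody type. Indeed, $K_{ss'}=c_s+c_{s'}$, $K_{s1}=-1$, and $K_{1s}=-c_s$. Symmetrizability on the triple $\{1,s,s'\}$ requires $c_s+c_{s'}=0$. The Kac--Moody condition requires $1+c_s/c_{s'}\leq0$ and $1+c_{s'}/c_s\leq0$, which gives the same equality. The smallest case is~\eqref{IToda} with $a\neq b$,
\[
K=\begin{pmatrix}2a&a+b&-1\\ a+b&2b&-1\\ -a&-b&2\end{pmatrix},\quad
P=(D_x-u^3_x)(D_x-au^1_x-bu^2_x+u^3_x)(u^1_x+u^2_x).
\]
\end{example}

We write $\dd_\vph$ for the evolutionary derivation with the generator~$\vph$, and $[w]$ for $w$ together with its $x$-derivatives.

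\begin{theor}\label{ThSym}
Let $K$ be neither of finite nor of affine type. Then all symmetries of~$\cE$ are conformal. More precisely:
\begin{enumerate}
\item If $\rho$ exists, the symmetries are exactly the sections $\square(\phi)+\bar\square(\bar\phi)$ with $\phi\in\ker D_y$ and $\bar\phi\in\ker D_x$. The pair $(\phi,\bar\phi)$ is unique.
\item In that case the images of $\square$ and $\bar\square$ commute, and
\[
[\square(p),\square(q)]=\square\bigl(\dd_{\square(p)}(q)-\dd_{\square(q)}(p)+D_x(p)\,q-p\,D_x(q)\bigr)
\]
for $p,q\in\ker D_y$; likewise for~$\bar\square$.
\item If $\rho$ does not exist, $\sym\cE$ is spanned by $u_x$, $u_y$, and $xu_x-yu_y$.
\end{enumerate}
\end{theor}

\begin{theor}\label{ThInt}
Let $K$ not be of finite type.
\begin{enumerate}
\item If $K$ is symmetrizable and $\rho$ exists, the integrals are the functions of $x$ and~$[T]$. For any integral~$\phi$,
\[
\dd_{\square(\phi)}(T)=\hat A(\phi),\qquad \hat A=-\langle\rho,\rho\rangle D_x^3+2TD_x+T_x.
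\]
\item If $\cE$ is Pfaffian, the integrals are the functions of $x$ and~$[P]$. For any integral~$\phi$,
\[
\dd_{\square(\phi)}(P)=\phi P_x+nPD_x(\phi).
\]
\item In all other cases, the integrals are the functions of~$x$.
\end{enumerate}
\end{theor}

Together, the two theorems give all the generators and all the commutation relations of~$\sym\cE$.

\begin{cor}\label{CorClass}
The chain~\eqref{EToda} has a non-conformal symmetry if and only if $K$ is of finite or affine type.
\end{cor}

For $\dim V=1$, this leaves the sinh-Gordon and Tzitz\'eica equations, in agreement with~\cite{ZS}.

\begin{cor}\label{CorKM}
Let $K$ be an invertible indecomposable generalized Cartan matrix of indefinite type.
\begin{enumerate}
\item If $K$ is symmetrizable, then every integral is a function of $x$ and~$[T]$. Every symmetry, and the generating section of every conservation law, has the form
$\square\bigl(\phi(x,[T])\bigr)+\bar\square\bigl(\bar\phi(y,[\bar T])\bigr)$, where $\bar T$ is obtained from~$T$ by $x\leftrightarrow y$.
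\item Otherwise every integral is a function of~$x$, and the only symmetries are the point symmetries $\square\bigl(\phi(x)\bigr)+\bar\square\bigl(\bar\phi(y)\bigr)$.
\end{enumerate}
\end{cor}

\section{The characteristic equation}\label{SecChar}
\subsection{The characteristic vector fields}
The coordinates on~$\cE$ are $x$, $y$, $u$, $u_k=D_x^ku$, and $\bar u_k=D_y^ku$, $k\geq1$. Let $\cF$ be the ring of functions of $x,u_1,u_2,\ldots$ From now on $D=D_x$, and \emph{a linear form $\beta\in V^*$ written without an argument inside a differential expression stands for~$\beta(u_x)$}. On~$\cF$ we have
\[
D_y=\sum_ie^{\alpha_i(u)}Y_i,\qquad
Y_i=\sum_{k\geq1}(D+\alpha_i)^{k-1}(1)\;h_i\cdot\frac{\dd}{\dd u_k}.
\]
Evaluation on the coordinates gives $Y_i\circ D=(D+\alpha_i)\circ Y_i$. Hence we obtain our main rule,
\begin{equation}\label{ERule}
Y_i\circ(D+\beta)=(D+\beta+\alpha_i)\circ Y_i+\beta(h_i).
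\end{equation}

We also use the module~$\cF_\theta$ of finite sums $g=\sum_kg_k\theta^{(k)}$, where $g_k\in\cF$ and $\theta=\theta(x)$ is an indeterminate function. The fields $Y_i$ act on the coefficients, and \eqref{ERule} remains valid. The \emph{order} of $g\in\cF$ is the largest $k$ with $\dd g/\dd u_k\neq0$. The order of $g\in\cF_\theta$ is the largest $k$ with $g_{k-1}\neq0$. In both cases the order is~$0$ if there is no such~$k$.

\begin{lemma}\label{LOrder}
\begin{enumerate}
\item In $\cF$ and in~$\cF_\theta$, the operator $D+\beta$ raises any positive order by exactly one. The fields $Y_i$ annihilate the elements of order~$0$.
\item If $g\in\cF$ and $(D+\beta)g$ is constant, then $g=g(x)$. If moreover $\beta\neq0$, then $g=0$.
\item If $g\in\cF_\theta$ and $(\lambda D+\mu)g=0$, where $\lambda,\mu$ are polynomials in the~$u_k$, not both zero, then $g=0$.
\end{enumerate}
\end{lemma}

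\begin{proof}
For (i) and~(iii), look at the highest derivative of $u$ or~$\theta$; multiplication by a nonzero polynomial is injective. In~(ii), $g=g(x)$ by~(i), and then we differentiate in~$u_1$.
\end{proof}

\subsection{Separation of the two halves of a symmetry}
A bar denotes the exchange $x\leftrightarrow y$. The next statement extends a familiar property of scalar equations, cf.~\cite{ZS,Meshkov}.

\begin{state}\label{PSplit}
Every integral lies in~$\cF$. Every symmetry has the form $\vph=\vph_++\vph_-$ with $\vph_+\in V\otimes\cF$ and $\vph_-\in V\otimes\bar\cF$. There are $f_i\in\cF$, $\bar f_i\in\bar\cF$, and constants $\varepsilon_i$ such that
\begin{equation}\label{ESplit}
\begin{aligned}
Y_i\vph_+&=f_ih_i,& \bigl(D_x+\alpha_i(u_x)\bigr)f_i&=\alpha_i(\vph_+)+\varepsilon_i,\\
\bar Y_i\vph_-&=\bar f_ih_i,& \bigl(D_y+\alpha_i(u_y)\bigr)\bar f_i&=\alpha_i(\vph_-)-\varepsilon_i.
\end{aligned}
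\end{equation}
\end{state}

\begin{proof}
Put $\cM=\bigoplus_ie^{\alpha_i(u)}\cF$. We claim that $D_yA\in\cM$ implies $A\in\cF$. If $A$ depended on some of $u,\bar u_1,\bar u_2,\ldots$, then $D_yA$ would depend on the variable that follows the last of them in this list. So $A=A(x,y,u_1,u_2,\ldots)$ and $D_yA=A_y+\sum_ie^{\alpha_i(u)}Y_iA$. The functions $1$ and $e^{\alpha_i(u)}$ are linearly independent, whence $A_y=0$. This proves the claim and the first assertion.

For a symmetry~$\vph$ and $k\geq1$, put $A_k=\dd\vph/\dd u_k$ and $C_k=\dd(D_y\vph)/\dd u_k$. Then
\[
C_k=D_yA_k+\sum_{l>k}A_l\,\frac{\dd D_x^{l-1}\Phi}{\dd u_k},\qquad
C_k+D_xC_{k+1}=\Phi'A_{k+1}.
\]
The second equality is the derivative of the determining equation in~$u_{k+1}$. Both $A_k$ and $C_k$ vanish for large~$k$. By downward induction and the claim, the entries of~$C_k$ lie in~$\cM$ and those of~$A_k$ lie in~$\cF$. Together with the barred statement, this gives $\vph=\vph_++\vph_-+\chi(x,y,u)$.

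Put $N_i=(D+\alpha_i)Y_i\vph_+-\alpha_i(\vph_+)h_i$. The determining equation reads
\[
\sum\nolimits_ie^{\alpha_i(u)}(N_i+\bar N_i)+D_xD_y\chi-\Phi'\chi=0.
\]
Its mixed derivative in $u_1$ and~$\bar u_1$ gives $\chi_{uu}=0$, so $\chi=\chi_0(x,y)+L(x,y)u$. The products of $u$ and $e^{\alpha_i(u)}$ occur only in~$\Phi'\chi$. Therefore $\alpha_i(Lu)=0$ for all~$i$, and $L=0$. The terms without exponentials give $(\chi_0)_{xy}=0$, so we may absorb $\chi_0$ in~$\vph_\pm$.

Now $N_i=-\bar N_i$ is a constant vector. Apply to it any covector that vanishes on~$h_i$. Lemma~\ref{LOrder}(ii) shows that $Y_i\vph_+$, and hence~$N_i$, is a multiple of~$h_i$. The barred case is the same.
\end{proof}

\subsection{The reduced system}
Let $w$ be an integral, and let $\ell_w$ be its linearization with respect to~$u_x$. Off the equation we have $D_y(\theta w)=\theta\,\ell_w(u_{xy}-\Phi)$. So $\psi=\ell_w^*(\theta)\in V^*\otimes\cF_\theta$ is the generating section of a conservation law, and it satisfies the adjoint linearized equation~\cite[Ch.~5]{Olver}. That is,
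\[
(D+\alpha_i)Y_i\psi(v)=\alpha_i(v)\,\psi(h_i),\qquad v\in V,\ i\in I.
\]
By Lemma~\ref{LOrder}(iii), there are $f_i\in\cF_\theta$ with
\begin{equation}\label{EAdj}
Y_i\psi(v)=\alpha_i(v)f_i,\qquad (D+\alpha_i)f_i=\psi(h_i).
\end{equation}
Apply $Y_j$ to the equations for~$f_i$ in \eqref{ESplit} and~\eqref{EAdj}. In both cases we get
\begin{equation}\label{EMain}
\boxed{(D+\alpha_i+\alpha_j)\,Y_jf_i=B_{ij}f_j-K_{ij}f_i,\qquad i,j\in I.}
\end{equation}
In the \emph{direct case} (symmetries), $f_i\in\cF$ and $B_{ij}=K_{ij}$. In the \emph{adjoint case} (integrals), $f_i\in\cF_\theta$ and $B_{ij}=K_{ji}$. A rescaling multiplies $Y_j$ by~$\lambda_j$ and preserves~\eqref{EMain}, provided that in the adjoint case we also multiply $f_j$ by~$\lambda_j$. Taking $i=j$, we find that
\begin{equation}\label{EDiag}
Y_if_i=0.
\end{equation}

Fix $J\subseteq I$. Let $M_t$ be the vector space whose basis consists of the formal words $\sy_{i_1}\cdots\sy_{i_t}\sff_j$ with indices in~$J$. Such a word has the \emph{weight} $\alpha_{i_1}+\dots+\alpha_{i_t}+\alpha_j$, and the map $\ev$ sends it to $Y_{i_1}\cdots Y_{i_t}f_j$. Define $\sE\colon M_t\to M_{t-1}$ for $t\geq1$ by
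\[
\sE(\sy_i\sff_j)=K_{ji}\sff_j-B_{ji}\sff_i,\qquad
\sE(\sy_i\mu)=\sy_i\sE(\mu)+\beta(h_i)\mu,
\]
where $\mu\in M_t$, $t\geq1$, is a word of weight~$\beta$. For such words, \eqref{ERule} and~\eqref{EMain} give by induction
\begin{equation}\label{EWords}
(D+\beta)\ev(\mu)=-\ev(\sE\mu).
\end{equation}
By Lemma~\ref{LOrder}(i), the maximal order in $\ev(M_t)$ decreases with~$t$ until it is~$0$, and the next space vanishes. Thus
\begin{equation}\label{ENil}
\ev(M_t)=0\quad\text{for all large }t.
\end{equation}

The next two sections prove the following statement.

\begin{state}\label{PPair}
Let $(f_i)$ solve~\eqref{EMain}, and let $K$ not be of finite type.
\begin{enumerate}
\item In the direct case, if $K$ is not of affine type, then $f_i=f_j$ for some $i\neq j$.
\item In the adjoint case, $K_{ij}f_i=K_{ji}f_j$ for some $i\neq j$ with $(K_{ij},K_{ji})\neq(0,0)$.
\end{enumerate}
\end{state}

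\section{The matrices that are not of Kac--Moody type}\label{SecNonKM}
Apply $Y_i$ repeatedly to the equation for $Y_if_j$ in~\eqref{EMain}. Using \eqref{ERule} and~\eqref{EDiag}, we obtain
\begin{equation}\label{EString}
\bigl(D+\alpha_j+(t+1)\alpha_i\bigr)Y_i^{t+1}f_j=-\tfrac{t+1}2\,(2K_{ji}+tK_{ii})\,Y_i^tf_j,\qquad t\geq1.
\end{equation}
Descending induction from~\eqref{ENil} now gives the following lemma.

\begin{lemma}\label{LString}
If $i\neq j$ and $2K_{ji}+tK_{ii}\neq0$ for all integers $t\geq1$, then $Y_if_j=0$ and $B_{ji}f_i=K_{ji}f_j$.\qed
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{PPair} for $K$ not of Kac--Moody type]
There are $i\neq j$ such that one of the following holds:
\begin{itemize}
\item[(a)] $K_{ii}=0$ and $K_{ji}\neq0$ (if $K_{ii}=0$, such a $j$ exists by irreducibility);
\item[(b)] $K_{ii}\neq0$ and $2K_{ji}/K_{ii}$ is not a nonpositive integer;
\item[(c)] $K_{ii}\neq0$ and $K_{ji}=0\neq K_{ij}$.
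\end{itemize}
Lemma~\ref{LString} applies each time. It gives the assertion except in the direct case of~(c). There we put $G=Y_jf_i$, so that $(D+\alpha_i+\alpha_j)G=K_{ij}(f_j-f_i)$. The field $Y_i$ annihilates the right-hand side, and therefore
\[
\bigl(D+\alpha_j+(t+1)\alpha_i\bigr)Y_i^tG=-\tbinom{t+1}2K_{ii}\,Y_i^{t-1}G,\qquad t\geq1.
\]
By~\eqref{ENil}, $G=0$. Hence $f_i=f_j$.
\end{proof}

\section{The infinite root systems}\label{SecKM}
Now let $K$ be a generalized Cartan matrix, not of finite type. Choose a minimal $J\subseteq I$ such that the principal submatrix~$K_J$ is not a direct sum of matrices of finite type. Then $K_J$ is indecomposable, $|J|\geq2$, and $K_J$ is either indefinite (strictly hyperbolic) or affine. We prove that
\begin{equation}\label{EFlat}
Y_jf_i=0\qquad\text{for all }i,j\in J.
\end{equation}
Proposition~\ref{PPair} then follows from~\eqref{EMain} for any two adjacent nodes of~$J$.

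\subsection{A strictly hyperbolic subdiagram}\label{SecHyp}
We use two facts from~\cite[Theorem~4.3]{Kac}. A matrix of finite type has a nonnegative inverse. For an indefinite matrix~$A$, the inequalities $v\geq0$ and $Av\geq0$ imply $v=0$.

By the first fact, applied to $J\setminus\{j\}$, there is a vector $v^j\geq0$ with the $j$th entry~$1$ such that all the entries of $K_Jv^j$ vanish, except possibly the $j$th. By the second fact, that entry $\tau_j$ is negative. So $\gamma=\sum_jv^j/\tau_j$ satisfies
\[
\gamma_i<0,\qquad \sum\nolimits_{i\in J}K_{ji}\gamma_i=1\qquad(i,j\in J).
\]
The matrix $K_J\diag(\gamma)$ has nonnegative off-diagonal entries and unit row sums. By Gershgorin's theorem, its eigenvalues have real parts at most~$1$. The matrix $K_J^{\,\mathrm{t}}\diag(\gamma)$ is similar to its transpose. Hence the same bound holds for $B_J\diag(\gamma)$ in both cases.

Suppose that \eqref{EFlat} fails, and let $N\geq1$ be the largest number with $\ev(M_N)\neq0$. Composing $\ev$ with a suitable linear functional, we obtain a nonzero $z_N\in M_N^*$. By~\eqref{EWords}, $z_N\sE=0$ on~$M_{N+1}$. Let $\sF$ be the left multiplication by $\sum_i\gamma_i\sy_i$. The definition of~$\sE$ gives
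\[
\sE\sF=\sF\sE+(t+1)\ \text{ on }M_t,\ t\geq1;\qquad
\sE\sF\,\sff_j=\sff_j-\sum\nolimits_iB_{ji}\gamma_i\sff_i.
\]
Put $z_{t-1}=z_t\sF$ for $t=N,\ldots,1$. By downward induction,
\[
z_{t-1}\sE=-\nu_tz_t,\qquad \nu_t=(t+1)+\dots+(N+1),\qquad 1\leq t\leq N.
\]
Consequently $z_0\neq0$ and $z_0\sE\sF=-\nu_1z_0$. This says that $\bigl(z_0(\sff_j)\bigr)_{j\in J}$ is an eigenvector of $B_J\diag(\gamma)$ with the eigenvalue $1+\nu_1=\binom{N+2}2\geq3$. This contradiction proves~\eqref{EFlat}.

\subsection{An affine subdiagram}\label{SecAff}
Affine matrices are symmetrizable, say $d_iK_{ij}=d_jK_{ji}$ on~$J$. In the adjoint case, dividing $f_j$ by~$d_j$ turns the part of~\eqref{EMain} with $i,j\in J$ into the same system with $B=K$. So we assume $B=K$.

Let $(\delta_j)_{j\in J}$ be the positive vector that spans the left kernel of~$K_J$. We claim that
\begin{equation}\label{EInj}
D+\beta\ \text{ is injective for }\ \beta=\sum\nolimits_{j\in J}n_j\alpha_j,\quad (n_j)\neq0.
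\end{equation}
In the adjoint case this is Lemma~\ref{LOrder}(iii). In the direct case $J\neq I$, because $K$ is not affine. A linear relation among the~$\alpha_j$, $j\in J$, would have coefficients proportional to~$\delta_j$. But $\sum_j\delta_j\alpha_j(h_l)<0$ for a node $l\notin J$ adjacent to~$J$. So $\beta\neq0$, and Lemma~\ref{LOrder}(ii) applies.

Let $\gothg=\bigoplus_t\gothg_t$ be the derived affine algebra in its principal gradation. Its generators $e_j$, $e_j^-$, $j\in J$, satisfy $[e_i,e_j^-]=\delta_{ij}\check\alpha_i$ and $[\check\alpha_i,e_j]=K_{ji}e_j$. Put $\Lambda=\sum_je_j$. We need two standard facts for $t\geq2$:
\begin{itemize}
\item[(A)] the map $\iota\colon X\mapsto([e_i^-,X])_{i\in J}$ is injective on~$\gothg_t$ \cite[Lemma~1.5]{Kac};
\item[(B)] $[\Lambda,\gothg_{t-1}]\cap\ker\ad\Lambda=0$, see~\cite[Ch.~14]{Kac} or~\cite{DS}.\footnote{After a positive rescaling of the~$e_j$, the element $\Lambda$ commutes modulo the centre with its adjoint~$\Lambda^\dagger$ for the contravariant Hermitian form. That form is positive definite on~$\gothg_t$, $t\geq1$ \cite[Theorem~11.7]{Kac}. So $[\Lambda,X]=0$ implies $[\Lambda^\dagger,X]=0$, and $X$ is orthogonal to $[\Lambda,\gothg_{t-1}]$.}
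\end{itemize}

Consider elements of~$\gothg$ with coefficients in $\cF$ or~$\cF_\theta$. Let $\nabla$ act as $D+\beta$ on the component of root~$\beta$. Then
\[
Y_i\nabla=(\nabla+\alpha_i)Y_i+\ad\check\alpha_i,\qquad
[e_i^-,\nabla X]=(\nabla+\alpha_i)[e_i^-,X].
\]
Starting from $\Xi_1=\sum_jf_je_j$, we construct elements $\Xi_t$ of degree~$t$ such that
\begin{equation}\label{EXi}
[e_i^-,\Xi_{t+1}]=-Y_i\Xi_t,\qquad \nabla\Xi_{t+1}=-[\Lambda,\Xi_t].
\end{equation}
The induction hypothesis is
\begin{equation}\label{EHyp}
(\nabla+\alpha_i)Y_i\Xi_t=\bigl[e_i^-,[\Lambda,\Xi_t]\bigr],\qquad i\in J.
\end{equation}
For $t=1$ the right-hand side is $\sum_jK_{ji}(f_i-f_j)e_j$, so \eqref{EHyp} is~\eqref{EMain}.

Assume~\eqref{EHyp}. The cokernel of~$\iota$ is graded by the root lattice. By~\eqref{EHyp}, the component of degree~$\beta$ in the class of $(Y_i\Xi_t)_{i\in J}$ is annihilated by $D+\beta$. By~\eqref{EInj}, the class is zero. Hence the first equation in~\eqref{EXi} has a solution~$\Xi_{t+1}$, and the second follows from \eqref{EHyp} and~(A). Applying $Y_i$ to the second equation, we get
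\[
(\nabla+\alpha_i)Y_i\Xi_{t+1}+[\check\alpha_i,\Xi_{t+1}]
=\bigl[\Lambda,[e_i^-,\Xi_{t+1}]\bigr]
=[\check\alpha_i,\Xi_{t+1}]+\bigl[e_i^-,[\Lambda,\Xi_{t+1}]\bigr].
\]
This is \eqref{EHyp} for $t+1$.

By~\eqref{EXi}, (A), and Lemma~\ref{LOrder}(i), $\Xi_t=0$ for large~$t$. Suppose that the last nonzero term is~$\Xi_k$ with $k\geq2$. Then $[\Lambda,\Xi_k]=0$. The image of~$K_J$ is the hyperplane orthogonal to~$(\delta_j)$. So there are linear forms $\tau_i$ on~$V$ with
\[
\alpha_j=\eta+\sum\nolimits_{i\in J}K_{ji}\tau_i\quad(j\in J),\qquad
\eta=\sum\nolimits_j\delta_j\alpha_j\Big/\sum\nolimits_j\delta_j.
\]
Hence $\nabla\Xi_k=(D+k\eta)\Xi_k+\sum_i\tau_i[\check\alpha_i,\Xi_k]$. Both $\nabla\Xi_k$ and $[\check\alpha_i,\Xi_k]=\bigl[\Lambda,[e_i^-,\Xi_k]\bigr]$ take values in $[\Lambda,\gothg_{k-1}]$. Therefore so does $(D+k\eta)\Xi_k$, which also commutes with~$\Lambda$. By (B) and~\eqref{EInj}, $\Xi_k=0$, a contradiction.

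Thus $\Xi_2=0$, whence $Y_i\Xi_1=0$. This proves \eqref{EFlat} and completes the proof of Proposition~\ref{PPair}.\qed

\section{The symmetry algebra: operators and brackets}\label{SecSym}
\begin{lemma}\label{LSpread}
In the direct case, if two of the functions $f_i$ coincide, then all of them coincide.
\end{lemma}

\begin{proof}
Let $f$ be the common value and $S=\{s: f_s=f\}$. Take $l\notin S$, and put $G=Y_lf$ and $H=f_l-f\neq0$. By \eqref{EMain} and~\eqref{EDiag},
\[
(D+\alpha_s+\alpha_l)G=K_{sl}H\quad(s\in S),\qquad Y_lH=-G.
\]
For two distinct $s,s'\in S$, subtraction gives $(\alpha_s-\alpha_{s'})G=(K_{sl}-K_{s'l})H$. If $K_{sl}=K_{s'l}$, then $G=0$. Otherwise $H=\beta G$ for a linear form~$\beta$ with $\beta(h_l)=1$. Then $(D+\alpha_s+\alpha_l-K_{sl}\beta)G=0$, so $G=G(x)$. Therefore $-G=Y_l(\beta G)=G$, and again $G=0$.

It follows that $K_{sl}=0$ for all $s\in S$ and $l\notin S$. Since $K$ is irreducible, $S=I$.
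\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSym}]
Take a symmetry~$\vph$. By Propositions \ref{PSplit} and~\ref{PPair} and Lemma~\ref{LSpread}, all the $f_i$ equal one function~$\phi$. It is an integral by~\eqref{EDiag}. Likewise, all the $\bar f_i$ equal one $\bar\phi\in\ker D_x$. Adding the two lines of~\eqref{ESplit}, we get
\[
\alpha_i(\vph-\phi u_x-\bar\phi u_y)=D_x\phi+D_y\bar\phi,\qquad i\in I.
\]
So $\vph$ is conformal. If $\rho$ exists, then $\vph=\square(\phi)+\bar\square(\bar\phi)$. If it does not, then $D_x\phi+D_y\bar\phi=0$ and $\vph=\phi u_x+\bar\phi u_y$. In that case $D_x\phi$ is constant, so $\phi=ax+b$ and $\bar\phi=-ay+\bar b$. These sections are indeed symmetries, which proves~(iii).

Conversely, for an integral~$\phi$ we have $D_y\square(\phi)=\phi\Phi$. Also $D_x(\phi\Phi)=\Phi'\square(\phi)$, because $\Phi'\rho=\Phi$. So $\square(\phi)$ is a symmetry. The equality $Y_i\vph=\phi h_i$ shows that $\phi$ is unique, and the same holds for~$\bar\phi$. This proves~(i).

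Next, $\dd_{\square(\phi)}=\phi D_x$ on~$\bar\cF$ and $\dd_{\bar\square(\bar\phi)}=\bar\phi D_y$ on~$\cF$. Hence $[\square(\phi),\bar\square(\bar\phi)]=\phi\bar\phi\Phi-\bar\phi\phi\Phi=0$. Finally,
\[
\dd_{\square(p)}\square(q)=\square\bigl(\dd_{\square(p)}(q)\bigr)+q\,D\square(p),\qquad
q\,D\square(p)-p\,D\square(q)=\square(q\,Dp-p\,Dq),
\]
which gives~(ii).
\end{proof}

\section{The deformed root system $\mathsf{D}_n$}\label{SecInt}
We now prove Theorem~\ref{ThInt}. First we check that $T$ and~$P$ are integrals. For~$T$, we have $Y_iT=d_i\alpha_i-d_i\alpha_i=0$. For the chain~\eqref{EPf}, rule~\eqref{ERule} gives
\[
Y_sR_1=0,\qquad Y_kR_{k-1}=0,\qquad Y_kR_k=R_{k-1},\qquad Y_kR_{k+1}=0.
\]
These fields annihilate the forms~$\xi_a$ in the remaining factors of~$P$. So $P$ is an integral.

The velocities follow from $\dd_{\square(\phi)}(u_x)=D(\phi u_x)+\rho D^2\phi$. For~$T$ this is a direct substitution. For~$P$, the equality $\xi_k(\rho)=k$ and induction on~$k$ give $\dd_{\square(\phi)}(R_k)=\phi DR_k+(k+1)R_kD\phi$.

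It remains to show that there are no other integrals. Let $w$ be an integral that is not a function of~$x$ alone. Then $\psi=\ell_w^*(\theta)\neq0$, so not all the $f_i\in\cF_\theta$ in~\eqref{EAdj} vanish. If $f_i=0$, then $K_{li}f_l=0$ for every~$l$ by~\eqref{EMain}. By irreducibility, \emph{all} the $f_i$ are therefore nonzero. Adding equations \eqref{EMain} for $(i,j)$ and $(j,i)$, we also get
\begin{equation}\label{ESkew}
Y_jf_i=-Y_if_j.
\end{equation}
Below we use Lemma~\ref{LOrder}(iii) without further mention.

\subsubsection*{Step 1}
By Proposition~\ref{PPair}, two of the $f_i$ are proportional, with a constant ratio. Let $S$ be the set of all $s$ such that $f_s$ is proportional to these two. Rescale so that $f_s=g_0$ for all $s\in S$. Then $Y_sg_0=0$, and $K_S$ is symmetric by~\eqref{EMain}.

If $S=I$, write $\psi=\langle\tilde\psi,\cdot\rangle$, taking $d_i=1$. By~\eqref{EAdj}, $\alpha_i(\tilde\psi-g_0u_x)=Dg_0\neq0$ for all~$i$. Hence $\rho$ exists, $\tilde\psi=\square(g_0)$, and
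\begin{equation}\label{EFactT}
\psi=\ell_T^*(g_0).
\end{equation}

Suppose now that $S\neq I$. We shall recover~\eqref{EPf} node by node. At \emph{stage} $t\geq1$ we have nodes labelled $1,\ldots,t$ outside~$S$, linear forms $\xi_0,\ldots,\xi_{t+1}$, and nonzero $g_1,\ldots,g_t\in\cF_\theta$. After a rescaling, they have the following properties.
\begin{itemize}
\item[(a)] The forms $\alpha_s$, $\alpha_1,\ldots,\alpha_t$, and the values of the~$\xi_a$ on $h_s$, $h_1,\ldots,h_t$, are as in~\eqref{EPf}.
\item[(b)] $g_{k-1}=(D+\xi_{k+1})g_k$ and $f_k=(-1)^kR_{k-1}g_k$ for $1\leq k\leq t$.
\item[(c)] For each remaining node~$l$, we have $Y_lg_{t-1}=0$, $\xi_0(h_l)=\dots=\xi_t(h_l)=0$, and $K_{li}=0$ for $i\in S\cup\{1,\ldots,t-1\}$.
\end{itemize}
At stage $t\geq0$, call a remaining node~$l$ a \emph{successor} if $G=Y_lg_t\neq0$. Steps 2 and~3 show that a successor satisfies (a) and~(b) as the node $t+1$, with $g_{t+1}=G$, and that the other nodes satisfy~(c) for $t+1$. Step~4 shows that the successor is unique.

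\subsubsection*{Step 2: the first node}
Let $l\notin S$ and $G=Y_lg_0$. Then
\begin{equation}\label{EFirst}
(D+\alpha_s+\alpha_l)G=K_{ls}f_l-K_{sl}g_0,\qquad s\in S.
\end{equation}
If $G=0$, then $K_{ls}=K_{sl}=0$ for all~$s$, because $f_l$ is not proportional to~$g_0$. This gives~(c), as $\xi_0$ and $\xi_1$ will be combinations of the~$\alpha_s$.

Let $G\neq0$. By~\eqref{EString},
\[
(D+\alpha_s+2\alpha_l)Y_lG=-(2K_{sl}+K_{ll})G,\qquad s\in S.
\]
If one of the constants on the right vanishes, then $Y_lG=0$. Otherwise we eliminate $G$ from two of these equations. Since the $\alpha_s$ are distinct, this gives a nontrivial homogeneous equation for~$Y_lG$, so again $Y_lG=0$. Hence $K_{sl}=-K_{ll}/2$ for all~$s$.

Put $c_s=-K_{ls}$. The differences of equations~\eqref{EFirst} read $(\alpha_s-\alpha_{s'})G=-(c_s-c_{s'})f_l$. So the $c_s$ are distinct, and there are forms $\xi_0\neq0$ and~$\xi_1$ with
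\[
f_l=-\xi_0G,\qquad \alpha_s=\xi_1+c_s\xi_0.
\]
With $\xi_2=\xi_1+\alpha_l$, equation~\eqref{EFirst} becomes $(D+\xi_2)G=\frac12K_{ll}\,g_0$. Hence $K_{ll}\neq0$, and we rescale $h_l$ so that $K_{ll}=2$. The values of $\xi_0,\xi_1,\xi_2$ on~$h_l$ are then $0,-1,1$.

From \eqref{ESkew} and $Y_sg_0=0$ we obtain
\[
\xi_0Y_sG=\bigl(1-\xi_0(h_s)\bigr)G,\qquad
(D+\xi_2+\alpha_s)Y_sG=-\xi_2(h_s)G.
\]
If $\xi_0(h_s)=1$, the first equation gives $Y_sG=0$. Otherwise the same follows by eliminating~$G$. Therefore $\xi_0(h_s)=1$, $\xi_2(h_s)=0$, and $\xi_1(h_s)=c_s$. In particular $c_s=K_{ss}/2$, so $\xi_0$ and~$\xi_1$ do not depend on the choice of the successor.

\subsubsection*{Step 3: the next node}
Assume stage $t\geq1$. Let $l$ be a remaining node and $G=Y_lg_t$. By (a) and~(c), $K_{tl}=\xi_{t+1}(h_l)$ and $Y_lR_{t-1}=Y_lR_t=0$. The equality $Y_lg_{t-1}=0$ reads
\[
(D+\xi_{t+1}+\alpha_l)G=-K_{tl}g_t.
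\]
Using it in~\eqref{EMain} for the pair $(t,l)$, we get
\[
K_{lt}f_l=(-1)^tR_tG.
\]
If $G=0$, then $K_{tl}=K_{lt}=0$, which gives (c) for $t+1$.

If $G\neq0$, then both $K_{tl}$ and $K_{lt}$ are nonzero. Rescale $h_l$ so that $K_{tl}=-1$, and put $\xi_{t+2}=\xi_{t+1}+\alpha_l$. Then $g_t=(D+\xi_{t+2})G$. By~\eqref{EDiag}, $Y_lG=0$. Hence $G=Y_lg_t=\xi_{t+2}(h_l)G$, that is, $\xi_{t+2}(h_l)=1$.

Next, $Y_tR_{t-1}=0$, $Y_tR_t=R_{t-1}$, and $Y_tg_t=0$ by~\eqref{EDiag}. Since $\xi_{t+2}(h_t)=1+K_{lt}$, equation~\eqref{ESkew} and $Y_tg_t=0$ give
\[
R_tY_tG=-(1+K_{lt})R_{t-1}G,\qquad
(D+\xi_{t+2}+\alpha_t)Y_tG=-(1+K_{lt})G.
\]
Eliminating $G$, we find $Y_tG=0$, and then $K_{lt}=-1$. So $f_l=(-1)^{t+1}R_tG$. Together with~(c), this also shows that $\xi_{t+2}$ vanishes on $h_s$, $h_1,\ldots,h_t$.

\subsubsection*{Step 4: there is no branching}
Let $l\neq l'$ be successors at stage $t\geq0$, with the functions $G$ and~$G'$. Put $\xi=\xi_{t+1}+\alpha_l$ and $\xi'=\xi_{t+1}+\alpha_{l'}$, so that
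\[
g_t=(D+\xi)G=(D+\xi')G'.
\]
By~\eqref{ESkew}, $H=Y_{l'}G$ equals $-Y_lG'$. Applying $Y_{l'}$ and $Y_l$ to~$g_t$, we get
\[
G'=(D+\xi+\alpha_{l'})H+(K_{ll'}-1)G,\qquad
G=-(D+\xi'+\alpha_l)H+(K_{l'l}-1)G'.
\]
The sum of these equations is $(2-K_{ll'})G+(2-K_{l'l})G'=0$. If both coefficients vanish, then Lemma~\ref{LString} applies, since $K_{ll}=2$, and gives $f_l=f_{l'}$. So in every case $G'=\kappa G$ for a constant~$\kappa$. Then $\bigl((1-\kappa)D+\xi-\kappa\xi'\bigr)G=0$. As $\xi\neq\xi'$, this forces $G=0$, a contradiction.

\subsubsection*{Step 5: the end of the chain}
By irreducibility, a successor exists as long as any nodes remain. So at some stage~$t$ all the nodes are used. The forms $\xi_0,\ldots,\xi_{t+1}$ span~$V^*$, and (a) shows that they are independent. Thus $\cE$ is Pfaffian with $n=t+2$.

Put $g_{-1}=(D+\xi_1)g_0$. Integration by parts, one factor of~$P$ at a time, gives for $v\in V$
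\[
(-1)^{t+1}\ell_P^*(g_t)(v)=g_{-1}\,\xi_0(v)+\sum_{k=0}^t(-1)^kg_kR_k\,\xi_{k+1}(v).
\]
For $v=h_s$, the right-hand side is $(D+\alpha_s)g_0$. For $v=h_k$, it is $(-1)^k(g_kR_k+g_{k-1}R_{k-1})=(D+\alpha_k)f_k$. By~\eqref{EAdj},
\begin{equation}\label{EFactP}
\psi=(-1)^{t+1}\ell_P^*(g_t).
\end{equation}

Equalities \eqref{EFactT} and~\eqref{EFactP} say that $\ell_w=A\circ\ell_\Omega$ for a scalar operator~$A$ in total derivatives, where $\Omega=T$ or $\Omega=P$. So $dw$ is a combination of $dx$ and the differentials $d(D^k\Omega)$. The functions $D^k\Omega$ are independent, because each is linear in its highest derivatives with a constant nonzero coefficient. Hence $w$ is locally a function of $x$ and~$[\Omega]$.

By Example~\ref{ExPf}, the cases $\Omega=T$ and $\Omega=P$ exclude each other when $K$ is not of finite type. The generator $T$ is unique up to a factor, and so is $P$ for each of the finitely many labellings of the nodes. A vector space is not a finite union of proper subspaces, so one generator serves for all the integrals. Comparing orders and scaling weights, we see that any two Pfaffians of~$\cE$ are then proportional. Theorem~\ref{ThInt} is proved.\qed

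\begin{proof}[Proof of Corollaries \ref{CorClass} and~\ref{CorKM}]
For symmetrizable~$K$, the form $\langle\,,\,\rangle$ identifies the adjoint linearized equation with the linearized one. So the generating sections of conservation laws are symmetries. Corollary~\ref{CorKM} now follows from Theorems \ref{ThSym} and~\ref{ThInt}, because a Pfaffian chain is never of indefinite type.

The `only if' part of Corollary~\ref{CorClass} is Theorem~\ref{ThSym}. For $K$ of affine type, $\rho$ does not exist, so the conformal symmetries have order one and the higher flows of~\cite{DS,Wilson} are not conformal. For $K$ of finite type, there are $m\geq2$ independent integrals~\cite{SY}. Take one, $w$, that is not a function of $x$ and~$[T]$. By Step~1, the symmetry $\ell_w^*(\theta)$ is not conformal for some~$\theta(x)$.
\end{proof}

\section*{Discussion}
The construction of~\cite{KL} leads from a root system through the integrals to a Hamiltonian operator, and then to a hierarchy. Theorem~\ref{ThInt} shows how far it extends. For a symmetrizable matrix that is not of finite type, it gives at most the scalar operator~$\hat A$. The shift $T\mapsto T+\lambda$ then produces the operator~$2D_x$ and the ordinary KdV hierarchy, which is dispersionless if $\langle\rho,\rho\rangle=0$. No new KdV-type hierarchy arises in this way from an indefinite root system.

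The Pfaffian chains show that symmetrizability cannot be dropped from the statement that one higher integral forces $K$ to be a Cartan matrix. They have an integral of order $n\geq3$ and none of order~$2$. We have not met this series in the literature, and we do not know whether the integral helps to construct solutions.

The results have the following limits. They concern local symmetries and integrals, and say nothing about nonlocal structures. We have not re-derived the symmetry algebras of the finite and affine chains. Reducible matrices are not covered; there the integrals of one block can enter the symmetries of another, as noted in~\cite{KL}. For degenerate~$K$ we have treated the chain on $\Bbbk^m/\ker K$, and not its extension by the fields along~$\ker K$.

\end{document}
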